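\documentclass[10pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{Generic stability of the finiteness property\\ for real $2\times 2$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

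\begin{abstract}
The finiteness property holds for a tuple of matrices when one finite product attains its joint spectral radius. Maesumi conjectured that this is so for Lebesgue almost every tuple. We prove the conjecture for pairs of real $2\times2$ matrices in a sharp and stable form: outside a closed set of Hausdorff codimension one, a single word attains the joint spectral radius on a whole neighbourhood of the pair. The same holds for any number of real $2\times 2$ matrices with non-negative determinants or with a common invariant cone. In all these cases, outside a set of codimension one, the unit ball of every Barabanov norm is a polygon or an ellipse.
\\
\\
MSC codes: 15A18, 15A60, 37D20, 37E05.
\end{abstract}

\section{Introduction}
Let $\cA=(A_1,\ldots,A_r)$ be a tuple of square matrices. For a word $u=u_1\cdots u_n$ over $\{1,\ldots,r\}$ put $|u|=n$ and $A_u=A_{u_n}\cdots A_{u_1}$. The joint spectral radius of G.-C. Rota and G. Strang \cite{RS} is
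\[\varrho(\cA)=\lim_{n\to\infty}\max_{|u|=n}\|A_u\|^{1/n}.\]
It is continuous in $\cA$, and $\rho(A_u)^{1/|u|}\leq\varrho(\cA)$ for every $u$, where $\rho$ denotes the spectral radius. We call $u$ \emph{maximising} if equality holds. The tuple has the \emph{finiteness property} if it has a maximising word, and the \emph{stable finiteness property} if some one word is maximising for every tuple in a neighbourhood of $\cA$.

J. Lagarias and Y. Wang \cite{LW} conjectured that the finiteness property always holds. After this was disproved by T. Bousch and J. Mairesse \cite{BM}, M. Maesumi \cite{Mae} conjectured that it holds almost everywhere. I. D. Morris \cite{Mo} gave an open condition, the strong finiteness hypothesis, which implies the stable finiteness property, and deduced that this property holds on a nonempty set in every dimension. The polytope algorithm of N. Guglielmi and V. Yu. Protasov \cite{GP} certifies stability in individual cases. Experiments suggest that it succeeds on an open set of full measure, a statement which is adopted as an unproved assumption in \cite{Pr}.

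Rigorous results on the size of the exceptional set have been confined to special regions. Morris and N. Sidorov \cite{MS} showed that in certain one-parameter families of pairs the counterexamples have Hausdorff dimension zero. P. Laskawiec \cite{La} proved the finiteness property for pairs of real $2\times2$ matrices which have crossing axes or a non-positive determinant. He also showed that co-parallel pairs have a Sturmian maximising measure; see also R. Gao \cite{Ga}. These arguments identify the optimal sequences explicitly. They leave open the remaining pairs, among which J. Bochi and Laskawiec \cite{BL} found robustly non-Sturmian behaviour.

From now on $r\geq2$, and $\cO_r\cong\RR^{4r}$ denotes the space of $r$-tuples of real $2\times2$ matrices. Our first theorem treats all pairs.

\begin{theorem}\label{pairs}
The pairs in $\cO_2\cong\RR^8$ which lack the stable finiteness property form a closed set of Hausdorff dimension $7$. The pairs which lack the finiteness property also form a set of dimension $7$. In particular the finiteness property holds on an open dense set of full Lebesgue measure.
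\end{theorem}

Let $\cP_r$ be the set of $\cA\in\cO_r$ such that either $\det A_i\geq0$ for all $i$, or there is a closed convex cone $V$, with nonempty interior and containing no line, such that each $A_iV$ lies in $V$ or in $-V$. Thus $\cP_r$ contains all tuples of non-negative matrices.

\begin{theorem}\label{tuples}
For every $r\geq2$, the tuples in $\cP_r$ which lack the stable finiteness property form a set of Hausdorff dimension $4r-1$, and so do those which lack the finiteness property.
\end{theorem}

These theorems do not settle Maesumi's conjecture in full. Unlike the criterion of \cite{Mo} they say nothing about complex matrices or about dimensions above two, and for $r\geq3$ they omit the tuples outside $\cP_r$.

A norm on $\RR^2$ is \emph{extremal} for $\cA$ if $\|A_i\|\leq\varrho(\cA)$ for all $i$. It is a \emph{Barabanov norm}, and so in particular extremal, if $\max_i\|A_iv\|=\varrho(\cA)\|v\|$ for all $v$. A Barabanov norm exists whenever $\cA$ is \emph{irreducible}, that is, has no common invariant line \cite{Ba,Wi}. Call a subset of $\cO_r$ \emph{thin} if its Hausdorff dimension is at most $4r-1$. Countable unions of thin sets are thin, as are zero sets of non-trivial real analytic functions on a ball.

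\begin{corollary}\label{norms}
For every $\cA$ in $\cO_2$ or in $\cP_r$, outside a thin set, the unit ball of each Barabanov norm is a polygon or an ellipse. If moreover the maximising word of such a tuple is unique up to rotations and powers, then its Barabanov norm is unique up to a scalar.
\end{corollary}

Conclusions of this type were obtained in \cite{Pr} for tuples assumed to have a dominant product. The corollary removes that assumption for typical tuples.

We deduce these results from two propositions. Let $\cR_r$ be the open set of irreducible tuples such that $0<|\det A_i|<\varrho(\cA)^2$ for all $i$. Write $\tA_u=\varrho(\cA)^{-|u|}A_u$. Given an extremal norm, define
\[Z(\cA,\|\cdot\|)=\left\{x\in\{1,\ldots,r\}^{\ZZ}\colon\|\tA_u\|=1\text{ for every subword }u\text{ of }x\right\}.\]
This is a subshift, of the kind studied in \cite{Mo2}.

\begin{proposition}\label{periodic}
For all $\cA\in\cP_r\cap\cR_r$ outside a thin set, and for every extremal norm, each minimal subshift of $Z(\cA,\|\cdot\|)$ is a periodic orbit.
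\end{proposition}

Call $\cA$ \emph{transcendental} if its $4r$ entries are algebraically independent over $\QQ$. The other tuples form a thin set.

\begin{proposition}\label{stable}
Let $\cA$ be transcendental. If $\cA$ has a maximising word, and an extremal norm whose unit ball is a polygon or an ellipse, then $\cA$ has the stable finiteness property.
\end{proposition}

Section \ref{examples} contains the lower bounds on dimension and two examples bearing on \cite{Mo}, one of which disproves a conjecture made there. The proofs occupy \S\ref{proofs}. In \S\ref{ergodic} we compare the argument with work in ergodic optimisation, and indicate what prevents its extension.

\section{Examples}\label{examples}

{\bf Example 1}. The tuples of positive matrices in $\cO_r$ which lack the finiteness property form a set of dimension at least $4r-1$.
\begin{proof}
O. Jenkinson and M. Pollicott \cite[Theorem 1]{JP} found a nonempty open set of pairs $(A_1,A_2)$ of positive matrices such that $(A_1,tA_2)$ lacks the finiteness property for some $t>0$. The locally Lipschitz map which rescales $A_2$ to norm one therefore sends the set $X$ of positive counterexamples onto a set with interior in a $7$-dimensional manifold. Hence $\dim X\geq7$.

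Triangular pairs have the finiteness property, so each pair in $X$ is irreducible and has an extremal norm. Appending matrices whose norm is less than $\varrho(A_1,A_2)$ does not alter the joint spectral radius and creates no maximising word. So $X=\bigcup_kX_k$, where pairs in $X_k$ remain counterexamples when any $r-2$ matrices of Euclidean norm below $1/k$ are appended. The dimension in question is thus at least $\sup_k\dim X_k+4(r-2)$.
\end{proof}

{\bf Example 2}. Bochi and Laskawiec \cite{BL} exhibit an open set of pairs with two primitive maximising words which are not rotations of one another, and with non-unique Barabanov norms. So the uniqueness hypothesis in Corollary \ref{norms} cannot be dropped. The strong finiteness hypothesis of \cite{Mo} allows only one maximising word up to rotations and powers. It therefore fails on this open set, and cannot account for Theorem \ref{pairs}.

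\medskip

{\bf Example 3}. Let
\[A_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad A_2=\frac12\begin{pmatrix}0&-1\\1&0\end{pmatrix}.\]
This pair is irreducible over $\RR$, and has an extremal norm with $\|A_2\|<\varrho(\cA)$, but it lacks the stable finiteness property. Conjecture 1.2 of \cite{Mo} (arXiv numbering), according to which the existence of such a norm is an open condition, is therefore false over $\RR$.
\begin{proof}
The Euclidean norm is extremal, $\varrho(\cA)=1$, and the maximising words are the powers of the word $1$. Replace $A_1$ by $B_1=\left(\begin{smallmatrix}1&\varepsilon\\0&1\end{smallmatrix}\right)$ with $\varepsilon>0$. Then $\tr(B_1^nA_2)=n\varepsilon/2$ is unbounded, so $\varrho(B_1,A_2)>1=\rho(B_1)$. An extremal norm with $\|A_2\|<\varrho(B_1,A_2)$ would force $\varrho(B_1,A_2)=\rho(B_1)$.
\end{proof}

\section{Proofs}\label{proofs}

Sections \ref{prelim}--\ref{rigidity} prove Proposition \ref{periodic}. We first show that for typical $\cA$ an infinite minimal subshift $K$ of $Z(\cA,\|\cdot\|)$ is the coding of an interval exchange. The periodic orbits which approximate $K$ have almost equal growth rates at $\cA$, and typically this coincidence persists on an open set of tuples. We continue it analytically to a family of Schr\"odinger matrices, where it contradicts a theorem of Kotani.

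We write $T$ for the shift, $x_{[j,k)}$ for the word $x_j\cdots x_{k-1}$, and $c^\infty$ for the periodic sequence in which the word $c$ starts at position $0$. For a subshift $X$, let $\cL(X)$ be the set of its subwords, and $\cL_n(X)$ the set of those of length $n$. Let $X^{(L)}$ be the set of sequences all of whose subwords of length $L$ lie in $\cL(X)$. The Euclidean norm is $|\cdot|$, the determinant of two vectors is $v\wedge w$, and $d$ is the sine of the angle between two lines. Constants $C$ may change from line to line.

\subsection{Two preliminary lemmas}\label{prelim}
For a subshift $X$, let $\Omega_X$ be the set of $\cB\in GL_2(\CC)^r$ for which there exist $C>0$ and $\theta<1$ with $|\det B_u|\leq C\theta^{|u|}|B_u|^2$ for all $u\in\cL(X)$. After each $B_i$ is divided by a square root of its determinant, this says that the cocycle over $X$ is uniformly hyperbolic. It is equivalent to the existence of a strictly invariant cone field \cite{BG,DFLY}, which has the following standard consequences.
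\begin{itemize}
\item[(D1)] $\Omega_X$ is open, and each compact subset of it lies in $\Omega_{X^{(L)}}$ for all large $L$.
\item[(D2)] For $\cB\in\Omega_X$ and $x\in X$ there is a splitting $\CC^2=U_x\oplus S_x$ with $B_{x_0}U_x=U_{Tx}$ and $B_{x_0}S_x=S_{Tx}$. These lines are continuous in $(x,\cB)$, holomorphic in $\cB$, and real when $\cB$ is real.
\item[(D3)] On each compact subset of $\Omega_X$ there are uniform $C>0$ and $\theta<1$ as follows. If $u=x_{[0,n)}$, then $B_u$ has norm at least $C^{-1}|B_u|$ on $U_x$ and at most $C\theta^n|B_u|$ on $S_x$. Also $d(U_x,U_y)\leq C\theta^n$ if $x_{[-n,0)}=y_{[-n,0)}$, and $d(S_x,S_y)\leq C\theta^n$ if $x_{[0,n)}=y_{[0,n)}$.
\end{itemize}
If $c^\infty\in X$, then $B_c$ has a simple leading eigenvalue $\lambda_c(\cB)$ with eigenline $U_{c^\infty}$, and $\lambda_c$ is holomorphic on $\Omega_X$. The functions
\[f_c(\cB)=\frac1{|c|}\log|\lambda_c(\cB)|\]
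are therefore harmonic on $\Omega_X$. They are bounded on compact subsets, uniformly in $c$, because $|\det B_c|^{1/2}\leq|\lambda_c|\leq|B_c|$.

Say that $\cB$ \emph{preserves a disc} if some closed round disc in the Riemann sphere is mapped into itself by the M\"obius action of every $B_i$. Every invertible tuple in $\cP_r$ does so. If the determinants are positive, take the upper half-plane. If there is a cone, take the disc, symmetric about the real axis, whose real points form the corresponding projective interval.

\begin{lemma}\label{component}
All tuples in $\Omega_X$ which preserve a disc lie in a single connected component $\Omega_X^*$. This component contains a tuple for which $U_x\neq U_y$ whenever $x_{-1}\neq y_{-1}$, and $S_x\neq S_y$ whenever $x_0\neq y_0$.
\end{lemma}
\begin{proof}
Let $\mathcal D$ be the set of invertible tuples which map some closed disc $\Delta$ into its interior. By the cone criterion $\mathcal D\subset\Omega_X$. A M\"obius map sending $\Delta$ into its interior is specified by the image disc and an automorphism of $\Delta$, so these maps form a connected set. As $GL_2(\CC)$ is connected and acts transitively on discs, $\mathcal D$ is connected. A tuple which preserves a disc lies in the closure of $\mathcal D$, as one sees by composing with slight contractions of that disc. Since $\Omega_X$ is open, the first assertion follows.

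For the second, take invertible $B_i$ close to rank one matrices whose images are distinct interior points of $\Delta$ and whose kernels are distinct points outside $\Delta$. The discs $B_i\Delta$ are then disjoint, and so are the discs $B_i^{-1}\Delta'$, where $\Delta'$ is the closure of the complement of $\Delta$. Now $U_x\in B_{x_{-1}}\Delta$ and $S_x\in B_{x_0}^{-1}\Delta'$.
\end{proof}

All our exceptional sets will be controlled by the next lemma. Let $Q\subset\RR^{4r}$ be a closed ball of radius $s$, and let $\hat Q\subset\CC^{4r}$ be the concentric open ball of radius $20s$.

\begin{lemma}\label{sublevel}
For each large $n$ let $1\leq a_n\leq b_n$, and let $\mathcal F_n$ be a set of at most $M_n$ holomorphic functions on $\hat Q$ which are real on $Q$, are bounded by $1$, and satisfy $\max_Q|F|\geq e^{-a_n}$. Suppose that $\varepsilon>0$ and
\[\sum_nM_nb_n^{4r}e^{-\varepsilon b_n/a_n}<\infty.\]
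Let $W$ be the set of $t\in Q$ such that, for infinitely many $n$, some $F\in\mathcal F_n$ has $|F(t)|\leq e^{-b_n}$. Then $\dim W\leq4r-1+\varepsilon$.
\end{lemma}
\begin{proof}
Fix $F\in\mathcal F_n$, omit the index $n$, and put $\delta=e^{-b/a}$, which we may assume is small. It suffices to cover $Q\cap\{|F|\leq e^{-b}\}$ by $Cb^{4r}\delta^{1-4r}$ cubes of side $\delta$, with $C$ depending only on $Q$.

We use Cartan's estimate \cite[Lecture 11]{Le}. If $g$ is holomorphic and bounded by $e^a$ on $|z|\leq2eR$, and $|g(0)|=1$, then $\log|g|\geq-a\log(15e^3/\eta)$ on $|z|\leq R$ outside discs whose radii sum to at most $\eta R$. Choose $t_1\in Q$ with $|F(t_1)|\geq e^{-a}$. Apply the estimate to $F/F(t_1)$ on the complexification of each real line through $t_1$, with $R=2s$ and $\eta=60e^4\delta$. Outside the excluded discs $|F|\geq4e^{-b}$. Integration in polar coordinates shows that $Q\cap\{|F|\leq3e^{-b}\}$ has volume at most $C\delta$.

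A Taylor polynomial $P$ of degree at most $Cb$ approximates $F$ to within $e^{-b}$ on $Q$. The set $W'=Q\cap\{|P|\leq2e^{-b}\}$ contains the set to be covered, and has volume at most $C\delta$. So at most $C\delta^{1-4r}$ cubes of the $\delta$-grid lie inside $W'$. Any other cube which meets $W'$ meets its boundary, and this lies in a real algebraic hypersurface of degree at most $Cb$. By \cite{Wo}, a hypersurface of degree $D$ meets at most $CD^{4r}\delta^{1-4r}$ grid cubes in a fixed ball.
\end{proof}

\subsection{Localisation}\label{local}
Normalise extremal norms by $\max_{|v|=1}\|v\|=1$. As $\cA$ ranges over a compact set of irreducible tuples, the pairs $(\cA,\|\cdot\|)$ form a compact set. Indeed a limit of such norms is a nonzero seminorm, and its kernel is invariant and hence trivial. The relation $x\in Z(\cA,\|\cdot\|)$ is closed in all three variables.

Fix $\cA_*\in\cP_r\cap\cR_r$, and let $Z_*$ be the union of the sets $Z(\cA_*,\|\cdot\|)$ over all extremal norms. This is a subshift. Along it the normalised products have norms bounded away from zero and exponentially small determinants, so $\cA_*\in\Omega_{Z_*}$. By (D1) we may choose $L_0$ so that $\cA_*\in\Omega_Y$, where $Y=Z_*^{(L_0)}$. By Lemma \ref{component}, $\cA_*\in\Omega_Y^*$. Now choose a ball $Q$ centred at $\cA_*$, with radius $s$ so small that:
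\begin{itemize}
\item $Q\subset\cR_r$, and $Z(\cA,\|\cdot\|)\subset Y$ for all $\cA\in Q$ and all extremal norms;
\item the closed complex ball of radius $40s$ about $\cA_*$ lies in $\Omega_Y^*$, and on it each $U_x$ and $S_x$ stays within angle $\pi/4$ of its value at $\cA_*$.
\end{itemize}
Countably many such balls cover $\cP_r\cap\cR_r$, so it is enough to prove the conclusion of Proposition \ref{periodic} for $\cA\in Q$ outside a thin set. Let $\theta$ be the constant given by (D3) for $Y$ and $Q$.

\begin{lemma}\label{calibrate}
Let $\cA\in Q$ and $x\in Z(\cA,\|\cdot\|)$. There are a vector $v_x\in U_x$ and a linear functional $\phi_x$ vanishing on $S_x$, unique up to a common sign, such that $\|v_x\|=\|\phi_x\|=\phi_x(v_x)=1$. Moreover $\tA_{x_0}v_x=\pm v_{Tx}$ and $\phi_{Tx}\tA_{x_0}=\pm\phi_x$, with the same sign.
\end{lemma}
\begin{proof}
Take a unit vector and a unit functional which realise the norm of the product along $x_{[-n,n)}$, transport them along this word, and let $n\to\infty$ along a subsequence. We obtain $v^j$ and $\phi^j$, for $j\in\ZZ$, with $\|v^j\|=\|\phi^j\|=\phi^j(v^j)=1$, $\tA_{x_j}v^j=v^{j+1}$ and $\phi^{j+1}\tA_{x_j}=\phi^j$. By (D3) the normalised products contract the lines $S$ exponentially. Since $v^j$ is the image of $v^{j-n}$ for every $n$, it has no component in $S_{T^jx}$. Since $\phi^j$ is the pullback of $\phi^{j+n}$, it vanishes on $S_{T^jx}$.
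\end{proof}

For $x\in Y$ and $\cB\in\hat Q$, let $\hat v_x(\cB)$ be the vector in $U_x(\cB)$ whose orthogonal projection onto $U_x(\cA_*)$ is a chosen real unit vector. For $x,y\in Y$ with $x_{-1}\neq y_{-1}$ put $D_{x,y}=\frac12\hat v_x\wedge\hat v_y$. This function is holomorphic on $\hat Q$ and real on $Q$, and
\[\tfrac12d(U_x,U_y)\leq|D_{x,y}|\leq d(U_x,U_y).\]
If it vanished on $Q$, then $U_x=U_y$ would hold throughout $\Omega_Y^*$ by analytic continuation, contrary to Lemma \ref{component}. The pairs $(x,y)$ concerned form a compact set, so there is $a\geq1$ such that
\begin{equation}\label{transverse}
\max_Q|D_{x,y}|\geq e^{-a}\quad\text{for all of them.}
\end{equation}
The same construction applies to $S_x$ and $S_y$ when $x_0\neq y_0$, and we take $a$ to serve in both cases.

\subsection{Separation of the invariant lines}
For $k\in\NN$, let $Q_k$ be the compact set of $\cA\in Q$ such that, for all $n$ and all $x,y\in Y$ fixed by $T^n$,
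\[d(U_x,U_y)\geq e^{-kn}\ \text{ if }x_{-1}\neq y_{-1},\qquad d(S_x,S_y)\geq e^{-kn}\ \text{ if }x_0\neq y_0.\]
The set $Q\setminus\bigcup_kQ_k$ is thin. Indeed, a point of it either lies in the zero set of one of countably many non-trivial analytic functions, or for every $k$ violates these inequalities for infinitely many $n$. By \eqref{transverse} and Lemma \ref{sublevel}, with $M_n=2r^{2n}$, $a_n=a$ and $b_n=kn$, points of the second kind form a set of dimension at most $4r-1+(2a\log r)/k$ for every $k$. This type of exponential separation is familiar from \cite{Ho,ST}.

Two distinct points fixed by $T^n$ differ within $n$ places on each side of the origin, and a product of $n$ matrices distorts angles by a factor of at most $e^{Cn}$. So for $\cA\in Q_k$ there is $k'$ such that
\begin{equation}\label{separation}
d(U_x,U_y)\geq e^{-k'n}\quad\text{and}\quad d(S_x,S_y)\geq e^{-k'n}
\end{equation}
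for all distinct $x,y\in Y$ fixed by $T^n$.

\begin{lemma}\label{entropy}
If $\cA\in Q_k$, then every ergodic measure $\mu$ on $Z(\cA,\|\cdot\|)$ has zero entropy.
\end{lemma}
\begin{proof}
Suppose first that $U_x$ is constant on a set $\Xi$ of positive measure. We may assume that $x_{[-L_0,0)}$ is also constant on $\Xi$. If $x$ and $T^nx$ lie in $\Xi$ and $n\geq L_0$, then $w=x_{[0,n)}$ satisfies $w^\infty\in Y$. Also $\tA_wv_x=\pm v_x$ and $|\det\tA_w|<1$, so $U_{w^\infty}=U_x$. By \eqref{separation} all the periodic points $w^\infty$ which arise in this way coincide. By recurrence, almost every point of $\Xi$ has the same future as this periodic point, so $\mu$ is periodic. If instead $S_x$ is constant on a set of positive measure, the same argument applies with $\phi_x$ in place of $v_x$.

We may therefore assume that the distributions of $U_x$ and $S_x$ have no atoms. The unit circle of $\|\cdot\|$ has only countably many corners and countably many edges, and $\phi_x$ supports it at $v_x$. Hence, almost surely, each of $U_x$ and $S_x$ determines the other. In particular $S_x$ is almost surely a function of the past $x_{(-\infty,0)}$.

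Write $H$ for Shannon entropy, $I$ for mutual information, and $h$ for the entropy of $\mu$. Divide the projective line into equal arcs of length comparable to $e^{-n}$, and let $\xi_n$ and $\eta_n$ be the arcs containing $S_x$ and $U_x$. By (D3), a word $x_{[0,j)}$ with $j=O(n)$ determines $\xi_n$ up to boundedly many possibilities. Thus
\[H(\xi_n)\leq I\big(x_{(-\infty,0)};x_{[0,j)}\big)+O(1)=H\big(x_{[0,j)}\big)-jh+O(1)=o(n).\]
Reversing time gives $H(\eta_n)=o(n)$.

We claim that if $M$ is a large constant and $n$ is large, then $u=x_{[0,n)}$ is determined by the following data: the values of $\xi_{Mn}$ and $\eta_{Mn}$ at $x$ and at $T^nx$; the number of occurrences of each letter in $u$; and the words $e=x_{[-L_0,0)}$ and $e'=x_{[n-L_0,n)}$. These data have entropy $o(n)$, so the claim gives $h=0$.

Let $R_x$ be the matrix of determinant one whose first column is $v_x$ and whose second column lies in $S_x$. Up to sign it is a Lipschitz function of $(U_x,S_x)$, and by Lemma \ref{calibrate}
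\[\tA_u=\pm R_{T^nx}\begin{pmatrix}1&0\\0&\det\tA_u\end{pmatrix}R_x^{-1}.\]
So two words $u,u'$ with the same data satisfy $|\tA_u\pm\tA_{u'}|\leq Ce^{-Mn}$ for one choice of sign. By ergodicity there is a word $z$, depending only on $e$ and $e'$, which ends in $e$ and satisfies $e'z\in\cL(Y)$. Then $(uz)^\infty$ and $(u'z)^\infty$ lie in $Y$. The matrices $\tA_{uz}$ and $\tA_{u'z}$ are bounded and agree up to sign to within $Ce^{-Mn}$. The leading eigenvalue of each has modulus at least $e^{-Cn}$, and for large $n$ at least twice that of the other eigenvalue. Their leading eigenlines are therefore within $e^{-(M-C)n}$ of each other, with $C$ independent of $M$. For large $M$, \eqref{separation} forces $u=u'$.
\end{proof}

\begin{lemma}\label{overlap}
For all $\cA\in Q$ outside a thin set, and for every extremal norm, two points $x,y\in Z(\cA,\|\cdot\|)$ with $U_x=U_y$ and $S_x=S_y$ are equal.
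\end{lemma}
\begin{proof}
Fix $k$. The triples $(\cA,\|\cdot\|,x)$ with $\cA\in Q_k$ and $x\in Z(\cA,\|\cdot\|)$ form a compact set, on which $T$ acts in the last coordinate. Its projection to that coordinate is a subshift $Z_k$. An ergodic measure on $Z_k$ lifts to an ergodic measure on the set of triples, for which $\cA$ and the norm are almost surely constant. Lemma \ref{entropy} and the variational principle therefore give $\#\cL_n(Z_k)=e^{o(n)}$.

For each pair of words in $\cL_n(Z_k)$ with different last letters, choose $x',y'\in Y$ which carry these words in positions $[-n,0)$, and let $\mathcal F_n$ consist of the resulting functions $D_{x',y'}$. Suppose that $\cA\in Q_k$, and that $x,y\in Z(\cA,\|\cdot\|)$ have $x_{-1}\neq y_{-1}$ and $U_x=U_y$. By (D3), for every $n$ some member of $\mathcal F_n$ has modulus at most $C\theta^n$ at $\cA$. By \eqref{transverse}, Lemma \ref{sublevel} applies for every $\varepsilon>0$, so such $\cA$ form a thin set. For the remaining $\cA\in Q_k$, the equality $U_x=U_y$ implies $x_{-1}=y_{-1}$, and so $U_{T^{-1}x}=U_{T^{-1}y}$. By induction $x$ and $y$ have the same past. The same argument for $S$ deals with the future.
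\end{proof}

\subsection{Interval exchanges}
In this subsection $\cA$ satisfies the conclusion of Lemma \ref{overlap}, and $K$ is an infinite minimal subshift of $Z(\cA,\|\cdot\|)$. An \emph{interval} of a subset of $\RR$ means its intersection with a real interval.

\begin{lemma}\label{intervals}
The set $K$ can be identified homeomorphically with a subset of $\RR$ and partitioned into nonempty clopen intervals $J_1<\cdots<J_m$ such that, on each $J_k$, the letter $x_0$ is constant and $T$ is a monotone map onto an interval of $K$.
\end{lemma}
\begin{proof}
Identify functionals with vectors by the Euclidean inner product. For $x,y\in K$,
\begin{equation}\label{monotone}
(v_x\wedge v_y)(\phi_x\wedge\phi_y)=1-\phi_x(v_y)\phi_y(v_x)\geq0.
\end{equation}
Partition $K$ into small clopen sets. On each of them choose $(v_x,\phi_x)$ and the polar angles $\alpha_x,\beta_x$ of these two vectors continuously. Within one such set, \eqref{monotone} says that $(\alpha_y-\alpha_x)(\beta_y-\beta_x)\geq0$. By Lemma \ref{overlap} the function $\alpha+\beta$ is then injective. Use these functions, suitably translated, to embed the clopen sets in disjoint intervals of $\RR$.

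For nearby distinct points, $x<y$ holds exactly when $v_x\wedge v_y$ and $\phi_x\wedge\phi_y$ are both non-negative. The signs in Lemma \ref{calibrate} are locally constant, so applying $T$ multiplies these two quantities by $\det\tA_{x_0}$ and $(\det\tA_{x_0})^{-1}$ respectively. Hence $T$ is locally monotone. As $K$ is compact and totally disconnected, it splits into finitely many clopen intervals on which $T$ is monotone and $x_0$ is constant. The image of each is clopen, and so is a finite union of clopen intervals. Subdividing by their preimages completes the proof.
\end{proof}

For an integer $m$, call a word an \emph{$m$-exchange word} if it is the itinerary of a point, whose orbit avoids the endpoints, under an exchange of $m$ subintervals of $[0,1]$. Here flips are allowed, and the subintervals are labelled by letters in any way. Let $\cW_{m,L}$ be the set of words of length at most $mL$ which are concatenations of at most $m$ such words.

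The cardinality of $\cW_{m,L}$ is bounded by a polynomial in $L$. To see this, fix the permutation, the flips and the labels, and let $\ell_1,\ldots,\ell_m$ be the lengths of the subintervals. On each subinterval the map has the form $t\mapsto\pm t+\sum n_k\ell_k$, with integers $|n_k|\leq2$. So the first $n$ letters of the itinerary of $t$ are determined by the signs of the forms $\pm t+\sum n_k\ell_k$ with integers $|n_k|\leq2n$. These are $O(n^m)$ linear forms in $m+1$ variables, and they have only $O(n^{m(m+1)})$ sign patterns.

\begin{lemma}\label{cycles}
There are an integer $N$, a finite set $K_0\subset K$, and sets $\cC_L\subset\cW_{m,L}$ for $L\geq1$, with the following properties.
\begin{itemize}
\item[(i)] Every word in $\cL_n(K)$ equals $y_{[-j,n-j)}$ for some $y\in K_0$ and $0\leq j<n$.
\item[(ii)] If $c\in\cC_L$ then $c^\infty\in K^{(L)}$.
\item[(iii)] Each invariant probability measure on $K$ agrees, on cylinders of length $L$, with a convex combination of the periodic measures of the words in $\cC_L$.
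\item[(iv)] The greatest common divisor of the lengths of the words in $\cC_L$ divides $N$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $K_0$ be the set of endpoints of the $J_k$. For a word $w=w_0\cdots w_{n-1}$ over $\{1,\ldots,m\}$ put $J_w=\bigcap_jT^{-j}J_{w_j}$. By induction on $n$, each nonempty $J_w$ is an interval which $T^n$ maps monotonically onto an interval, and each endpoint $y$ of $J_w$ has $T^jy\in K_0$ for some $0\leq j<n$. This gives (i). The intervals $T^nJ_w$ partition $K$, and each of the $m-1$ cuts between consecutive $J_k$ divides at most one of them. So the number $p(n)$ of nonempty $J_w$ with $|w|=n$ satisfies $p(n+1)-p(n)\leq m-1$ and $p(n)\leq mn$.

Let $\mu$ be an invariant probability measure on $K$. It has full support and no atoms. The map $\pi(x)=\mu\{y\leq x\}$ sends $\mu$ to Lebesgue measure, and carries $T$ to an exchange, possibly with flips, of intervals of lengths $\ell_k=\mu(J_k)$. Since every cylinder has positive measure, every word in $\cL(K)$ is an $m$-exchange word. The group $\Gamma=\ZZ\ell_1+\cdots+\ZZ\ell_m$ contains $\pi(K_0)$, and $\pi(Tx)\in\pm\pi(x)+\Gamma$. Hence $\mu(J_w)\in\Gamma$ for all $w$. As $\Gamma$ is finitely generated and contains $1$, we have $\Gamma\cap\QQ=N^{-1}\ZZ$ for some $N$.

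Form the Rauzy graph, whose vertices and edges are the words $w$ with $J_w\neq\emptyset$ of lengths $L$ and $L+1$ respectively. An edge leads from its prefix to its suffix, and is labelled by the letter of $\{1,\ldots,r\}$ attached to its last symbol. The graph is strongly connected because $K$ is minimal, and it is not a single cycle because $K$ is infinite. It has at most $mL$ vertices, and at most $m-1$ of them are branch vertices, meaning that they have more than one outgoing edge.

Every simple cycle meets a branch vertex. Let $\cC_L$ be the set of words read along simple cycles, starting from a branch vertex. A path with no branch vertex in its interior is forced after its first edge, so its label lies in $\cL(K)$. Hence $\cC_L\subset\cW_{m,L}$. Any $L$ consecutive labels on a path can be read off from the vertex then reached, which gives (ii). The masses which an invariant measure assigns to the edges form a circulation, and therefore a convex combination of uniform distributions on simple cycles. This gives (iii).

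Finally, suppose that $q$ divides the length of every simple cycle. Then there is a $\ZZ/q\ZZ$-valued function on the vertices which increases by one along each edge. Its level sets give unions of sets $J_w$ which $T$ permutes cyclically. So $1/q\in\Gamma$, and $q$ divides $N$.
\end{proof}

\subsection{Proof of Proposition \ref{periodic}}\label{rigidity}
We remove one more thin set from $Q$. If $c^\infty\in Y$, then $f_c$ agrees on $Q$ with a holomorphic function $F_c=|c|^{-1}\log(\pm\lambda_c)$ on the ball of radius $40s$. The real parts of these functions are uniformly bounded, so by the Borel--Carath\'eodory inequality they are uniformly bounded on $\hat Q$. Fix $m$. For each $L$ consider the functions $F_c-F_{c'}$, where $c,c'\in\cW_{m,L}$, both $c^\infty$ and $c'^\infty$ lie in $Y$, and $\max_Q|f_c-f_{c'}|\geq e^{-\sqrt L}$. There are only polynomially many of them. After they are divided by a constant, Lemma \ref{sublevel} applies for every $\varepsilon>0$, with $a_L=\sqrt L+C$ and $b_L=\frac L2\log(1/\theta)$. Thus for $\cA\in Q$ outside a thin set, for every $m$, all large $L$, and all $c,c'\in\cW_{m,L}$ with $c^\infty,c'^\infty\in Y$,
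\begin{equation}\label{persist}
|f_c(\cA)-f_{c'}(\cA)|\leq\theta^{L/2}\quad\Longrightarrow\quad\max_Q|f_c-f_{c'}|<e^{-\sqrt L}.
\end{equation}

Let $\cA$ satisfy \eqref{persist} and the conclusion of Lemma \ref{overlap}. Suppose for a contradiction that $Z(\cA,\|\cdot\|)$ contains an infinite minimal subshift $K$, and take $N$, $K_0$ and $\cC_L$ from Lemma \ref{cycles}.

\medskip
\emph{Step 1: the growth rates agree throughout $\Omega_K^*$.} For $x\in Y$ let $g(x)$ be the logarithm of the $\|\cdot\|$-norm of $\tA_{x_0}$ restricted to $U_x$. By Lemma \ref{calibrate}, $g$ vanishes on $K$. Let $c\in\cC_L$ with $L\geq L_0$. Each point of the orbit of $c^\infty$ lies in $Y$ and agrees on $(-L,0]$ with a point of $K$, so $|g|\leq C\theta^L$ on this orbit. The average of $g$ over the orbit is $f_c(\cA)-\log\varrho(\cA)$. By \eqref{persist}, therefore, $\max_Q|f_c-f_{c'}|<e^{-\sqrt L}$ for all large $L$ and all $c,c'\in\cC_L$.

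Apply the two-constants theorem to $F_c-F_{c'}$ on complexified real lines. It gives a bound $Ce^{-\kappa\sqrt L}$, with $\kappa>0$, on a fixed complex ball about $\cA_*$. This ball lies in $\Omega_K^*$. Any compact subset of $\Omega_K^*$ lies, together with the ball, in a connected open set whose closure is compact in $\Omega_K^*$. By (D1), for large $L$ the functions $f_c$ with $c\in\cC_L$ are harmonic and uniformly bounded on that open set. The three-balls inequality for harmonic functions now shows that on each compact subset of $\Omega_K^*$, for suitable $C,\kappa>0$ and all large $L$,
\begin{equation}\label{agree}
|f_c-f_{c'}|\leq Ce^{-\kappa\sqrt L}\qquad(c,c'\in\cC_L).
\end{equation}

\emph{Step 2: Schr\"odinger matrices.} For $E\in\CC$ let $\cM(E)$ be the tuple with entries
\[M_j(E)=\begin{pmatrix}E-j&-1\\1&0\end{pmatrix},\qquad j=1,\ldots,r.\]
These are the transfer matrices of the operators $\psi_n\mapsto\psi_{n+1}+\psi_{n-1}+x_n\psi_n$ on $\ell^2(\ZZ)$, for $x\in K$. By minimality the operators have a common spectrum $\Lambda\subset\RR$. Fix an ergodic measure on $K$, and let $\gamma(E)$ be the Lyapunov exponent of $\cM(E)$ with respect to it. We use three known facts; see \cite{DF} for the first two.
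\begin{itemize}
\item[(S1)] (Johnson's theorem.) If $E\notin\Lambda$ then $\cM(E)\in\Omega_K$. If $E\in\Lambda$ there are $x\in K$ and a unit vector whose images under the transfer matrices along $x$, forwards and backwards from time $0$, all have length at most one.
\item[(S2)] (The Thouless formula.) For all $E\in\CC$ we have $\gamma(E)=\int\log|E-E'|\,d\sigma(E')$, where $\sigma$ is a probability measure with no atoms and with support $\Lambda$.
\item[(S3)] (Kotani's theorem \cite{Ko}.) For an ergodic potential which takes finitely many values and is not periodic, $\gamma(E)>0$ for Lebesgue almost every real $E$.
\end{itemize}
The maps $z\mapsto E-j-1/z$ preserve the upper half-plane if $\operatorname{Im}E\geq0$, and the lower one if $\operatorname{Im}E\leq0$. By Lemma \ref{component}, $\cM(E)\in\Omega_K^*$ for every $E\notin\Lambda$. So \eqref{agree} holds for the harmonic functions $E\mapsto f_c(\cM(E))$ on compact subsets of $\CC\setminus\Lambda$.

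Let $g_E(x)$ be the logarithm of the Euclidean norm of $M_{x_0}(E)$ restricted to $U_x$. For $E$ in such a compact set, this is continuous in $(E,x)$ for $x$ in some $K^{(L_1)}$. Its average over the orbit of $c^\infty$ is $f_c(\cM(E))$. By Lemma \ref{cycles}(iii) and \eqref{agree}, for any invariant probability measure $\nu$ on $K$ we have $f_c(\cM(E))\to\int g_E\,d\nu$ as $L\to\infty$, uniformly in $c\in\cC_L$ and locally uniformly in $E$. Hence this integral does not depend on $\nu$, and it equals $\gamma(E)$. The Birkhoff averages of $g_E$ therefore converge uniformly on $K$, and (D3) gives
\begin{equation}\label{uniform}
\frac1{|u|}\log|M_u(E)|\to\gamma(E)\quad\text{as }|u|\to\infty,\ u\in\cL(K),\ \text{for each }E\notin\Lambda.
\end{equation}

\emph{Step 3: $\Lambda$ contains an interval.} Let $E_0\in\RR\setminus\Lambda$. Take a circle which meets $\RR$ at $E_0$ and at a point to the left of both $E_0$ and $\Lambda$. For $f$ harmonic near this circle, let $\Phi(f)$ be $1/2\pi$ times the integral of its outward normal derivative. This functional is bounded in terms of the supremum of $|f|$ on a surrounding annulus. For $f=f_c\circ\cM$, the number $|c|\Phi(f)$ is the winding number of $\lambda_c\circ\cM$, and so is an integer.

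Two distinct fractions with denominators at most $mL$ differ by at least $(mL)^{-2}$. By \eqref{agree} it follows that, for large $L$, the number $\Phi(f_c\circ\cM)$ is the same for all $c\in\cC_L$. By Lemma \ref{cycles}(iv) it then belongs to $N^{-1}\ZZ$. Letting $L\to\infty$ and using (S2), we obtain
\[\sigma\big((-\infty,E_0)\big)=\Phi(\gamma)\in N^{-1}\ZZ\qquad\text{for all }E_0\in\RR\setminus\Lambda.\]
The distribution function of $\sigma$ is continuous, so it avoids $N^{-1}\ZZ$ on some open interval. That interval lies in $\Lambda$.

\medskip
\emph{Step 4: $\gamma=0$ almost everywhere on $\Lambda$.} Put $\gamma_u(E)=|u|^{-1}\log|M_u(E)|$, so that $0\leq\gamma_u(E)\leq C+\log(1+|E|)$. Up to sign, the entries of $M_u(E)$ are characteristic polynomials of real symmetric matrices, and so have only real zeros. For real $E$ and $t>0$ their moduli at $E$ are therefore at most their moduli at $E+it$. By (S2), $\gamma(E+it)\to\gamma(E)$ as $t\to0$. Thus \eqref{uniform} gives
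\begin{equation}\label{upper}
\limsup_{|u|\to\infty,\ u\in\cL(K)}\gamma_u(E)\leq\gamma(E)\qquad\text{for all }E\in\RR.
\end{equation}
Let $\tau$ be the harmonic measure of the upper half-plane at $i$, that is, the Cauchy distribution on $\RR$. Since $\gamma_u$ is subharmonic and grows logarithmically, $\int\gamma_u\,d\tau\geq\gamma_u(i)$. The right-hand side tends to $\gamma(i)$, which equals $\int\gamma\,d\tau$ by (S2). On the other hand $(\gamma_u-\gamma)^+\to0$ in $L^1(\tau)$, by \eqref{upper} and dominated convergence. Hence
\begin{equation}\label{mean}
\gamma_u\to\gamma\ \text{ in }L^1(\tau)\quad\text{as }|u|\to\infty,\ u\in\cL(K).
\end{equation}

Let $\mathcal U_n$ be the set of words $y_{[kn,(k+3)n)}$ with $y\in K_0$ and $-3\leq k\leq1$. Its cardinality is bounded independently of $n$. Let $E\in\Lambda$, and take $x$ and a unit vector $w$ from (S1). By Lemma \ref{cycles}(i), $x_{[-2n,2n)}=y_{[j-2n,j+2n)}$ for some $y\in K_0$ and $|j|\leq2n$. Choosing $k$ with $p=j-kn\in[n,2n)$, and putting $q=3n-p$, we find that $u=x_{[-p,q)}$ belongs to $\mathcal U_n$ and that $p,q\leq2n$.

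Write $M_u=M_+M_-^{-1}$, where $M_+$ and $M_-$ are the transfer matrices from time $0$ to times $q$ and $-p$. In an orthonormal basis beginning with $w$, both have first column of length at most one. The formula for the inverse of a matrix in $SL_2(\RR)$ then gives $|M_u|\leq|M_+|+|M_-|$. Since $|M_-|=|M_-^{-1}|$, \eqref{upper} applies to both terms and yields $\gamma_u(E)\leq\frac23\gamma(E)+o(1)$. Consequently
\[\liminf_{n\to\infty}\sum_{u\in\mathcal U_n}|\gamma_u(E)-\gamma(E)|\geq\tfrac13\gamma(E)\qquad\text{for all }E\in\Lambda.\]
By Fatou's lemma and \eqref{mean}, $\int_\Lambda\gamma\,d\tau=0$.

Steps 3 and 4 together contradict (S3). This proves the proposition.

\subsection{Proof of Proposition \ref{stable}}
Let $\omega$ be a maximising word for $\cA$. Consider the set of $\cB\in\cO_r$ for which there is a symmetric convex body $G$ with
\[B_iG\subset\rho(B_\omega)^{1/|\omega|}G\quad\text{for all }i.\]
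Here we require $G$ to be an ellipse if the given unit ball is an ellipse, and otherwise a polygon with the same number of vertices as that ball. This set contains $\cA$, and $\omega$ is maximising for every member of it. By the Tarski--Seidenberg theorem, membership depends only on the signs of finitely many nonzero polynomials with rational coefficients. None of them vanishes at $\cA$, so their signs are constant on a neighbourhood of $\cA$. This proves the proposition.

\subsection{Proofs of Theorems \ref{pairs} and \ref{tuples} and Corollary \ref{norms}}
Let $\cA$ be transcendental. Then $\cA$ is invertible and irreducible, and every $A_u$ has nonzero trace. Let $G$ be the convex body whose support function is a Barabanov norm for the transposed tuple. Comparing support functions, as in \cite{PW}, gives
\begin{equation}\label{body}
G=\operatorname{conv}\big(\tA_1G\cup\cdots\cup\tA_rG\big).
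\end{equation}
Let $\|\cdot\|$ be the norm with unit ball $G$. It is extremal for $\cA$.

Suppose first that $\cA\notin\cR_r$. Since $|\det A_i|\leq\rho(A_i)^2\leq\varrho(\cA)^2$, both eigenvalues of some $\tA_i$ have modulus one, and the word $i$ is maximising. The trace and discriminant of $A_i$ are nonzero and no power of $A_i$ is scalar, so $\tA_i$ is conjugate to an irrational rotation. As $\tA_iG\subset G$, the body $G$ is an ellipse, determined by $A_i$ up to scaling. Proposition \ref{stable} applies.

Now suppose that $\cA\in\cR_r$. Call a word $w$ \emph{pinning} if $\tA_wG$ contains only finitely many extreme points of $G$.

\begin{lemma}\label{pinning}
The word $uu$ is pinning if $\det A_u<0$, and also if $u$ is maximising.
\end{lemma}
\begin{proof}
In both cases we shall write $\tA_u^2=\alpha M+\beta M'$ with $\alpha,\beta>0$, $\alpha+\beta\leq1$, $M\neq M'$ and $\|M\|,\|M'\|\leq1$. If $v\in G$ and $\tA_u^2v$ is extreme, it then follows that $\|v\|=1$ and $Mv=M'v$. This leaves at most two choices of $v$.

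If $\det A_u<0$, then $\tA_u$ has real eigenvalues of opposite signs, with moduli $1\geq p>q>0$. The Cayley--Hamilton theorem gives $\tA_u^2=(p-q)(\pm\tA_u)+pqI$, and $p-q+pq=1-(1-p)(1+q)\leq1$. If $u$ is maximising, then $\tA_u^2$ has eigenvalues $1$ and $\delta=(\det\tA_u)^2\in(0,1)$. So $\tA_u^2=(1-\delta)P+\delta I$, where $P=\lim_k\tA_u^{2k}$ has rank one and norm one.
\end{proof}

\begin{lemma}\label{polygon}
If every minimal subshift of $Z(\cA,\|\cdot\|)$ has a pinning subword, then $G$ is a polygon and $\cA$ has a maximising word.
\end{lemma}
\begin{proof}
There is $R$ such that every word $u$ of length $R$ with $\|\tA_u\|=1$ has a pinning subword. Otherwise compactness would give a point of $Z(\cA,\|\cdot\|)$ with no pinning subword, and its orbit closure would contain a minimal subshift with none.

By \eqref{body}, every extreme point of $G$ is the image of an extreme point under some $\tA_i$. So every extreme point $e$ is the last term of a chain of $R+1$ extreme points, joined by the letters of a word $u$ with $\|\tA_u\|=1$. At the end of a pinning subword of $u$, the chain passes through a finite set which does not depend on $e$. Hence there are finitely many possibilities for $e$, and $G$ is a polygon. A long enough chain must now repeat a vertex. This gives $\tA_\omega e'=e'$ for some word $\omega$ and vertex $e'$, and $\omega$ is maximising.
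\end{proof}

If $c^\infty\in Z(\cA,\|\cdot\|)$, then $\|\tA_c^k\|=1$ for all $k$, so $c$ is maximising and $cc$ is pinning. Periodic orbits therefore always have pinning subwords. By Proposition \ref{periodic}, Lemma \ref{polygon} and Proposition \ref{stable}, every tuple in $\cP_r$ outside a thin set has the stable finiteness property. Together with Example 1 this proves Theorem \ref{tuples}.

For Theorem \ref{pairs} it remains to treat transcendental pairs in $\cR_2$ with a negative determinant, say $\det A_2<0$. For these the finiteness property itself is due to Laskawiec \cite{La}. Let $K$ be an infinite minimal subshift of $Z(\cA,\|\cdot\|)$. If $\det A_1<0$, then $K$ has $11$ or $22$ as a subword. If $\det A_1>0$, let $n\geq0$ be least such that $21^n2\in\cL(K)$. Then $(21^n)^2\in\cL(K)$, and the product along $21^n$ has negative determinant. In either case $K$ has a pinning subword by Lemma \ref{pinning}, so Lemma \ref{polygon} and Proposition \ref{stable} apply. The stable finiteness property is open by definition, and Example 1 supplies the lower bound on dimension. This proves Theorem \ref{pairs}.

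For Corollary \ref{norms}, note that transposition preserves $\cO_2$, $\cP_r$ and the class of thin sets, and reverses maximising words. We have shown that outside a thin set every body satisfying \eqref{body} is a polygon or an ellipse. The same is then true of its polar, which is the unit ball of an arbitrary Barabanov norm for the transposed tuple. Uniqueness in the elliptic case was noted above. In the polygonal case, the proof of Lemma \ref{polygon} shows that every vertex is the image, under a normalised product, of a unit leading eigenvector of some maximising word. Suppose that all maximising words are powers of rotations of one word $\omega$, and let $v$ be a leading eigenvector of $A_\omega$ with $\|v\|=1$. The unit leading eigenvectors of the rotations of $\omega$ are, up to sign, images of $v$. So $G$ is the convex hull of the vectors $\pm\tA_uv$, and is determined up to scaling. The proof is complete.

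\section{Connections with ergodic theory}\label{ergodic}
The invariant measures on $Z(\cA,\|\cdot\|)$ are those which maximise the top Lyapunov exponent \cite{Mo2}. Proposition \ref{periodic} is thus a statement of typical periodic optimisation. For Birkhoff averages, such statements have been proved in infinite-dimensional spaces of potentials, by G. Contreras \cite{Co} in the topological sense, and in the sense of prevalence in \cite{GSZ,HKL}. Here only $4r$ parameters are available, so that one cannot design a perturbation to favour a chosen orbit.

The outline of our argument parallels that of R. Gao, W. Shen and R. Zhang \cite{GSZ} for analytic expanding circle maps. They use zero entropy and transversality to reduce to maximising sets with finitely many branch points, and then show that aperiodicity forces an identity which can be destroyed by a perturbation of the potential. The inequality \eqref{monotone} is a form of the non-crossing property used by Bochi and M. Rams \cite{BR}, who proved zero entropy under domination and non-overlapping hypotheses. Analytic continuation to Schr\"odinger matrices takes the place of the freedom to perturb. Step 3 of \S\ref{rigidity} is a gap-labelling argument in the manner of R. Johnson and J. Moser \cite{JM}. Step 4 adapts the known route from uniform growth and Kotani's theorem to spectra of measure zero, for which see \cite{DL}.

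The hypothesis $\cA\in\cP_r$ is used only to place the ball $Q$ in the component $\Omega_Y^*$. For three or more matrices with a negative determinant among them and no invariant cone, we do not know how to do this, or even how to prove \eqref{transverse}. For complex matrices, and in higher dimensions, there is the further obstacle that Lemmas \ref{entropy} and \ref{intervals} depend on the geometry of convex curves in the plane.

\end{document}
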